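\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\tcat}[1]{\widetilde{\mathbf{#1}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\mathsf F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Hb}{\Hom^\bullet}

\title[Components of spaces of stability conditions]{An undecidability theorem for components of spaces of stability conditions}
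\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{Br1} Bridgeland attached to a triangulated category $\cat T$ a complex manifold $\Stab(\cat T)$, whose points are the stability conditions on $\cat T$. The central charge provides local coordinates on this manifold. Its global topology is much harder to understand, beginning with its set of connected components.

Macr\`{\i} \cite{Ma} started the study of this question for categories with a complete exceptional collection, such as the derived category of an acyclic quiver with relations. He associated to each collection a connected family of stability conditions, and he joined these families by mutations. For generalized Kronecker quivers this recovers the whole manifold, and for $\PP^2$ it gives a simply connected open subset. Contractibility is now known for $\PP^1$ \cite{Ok}, for the main component for $\PP^2$ \cite{Li} and for Dynkin quivers \cite{QW}. Connectedness is known for all acyclic quivers \cite{OW}.

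In general the picture is less simple. Chang, Haiden and Schroll \cite{CHS} disproved the conjecture of Bondal and Polishchuk \cite{BP} that mutations act transitively. Nordskova \cite{No}, and then Ouchi and Yoshida \cite{OY}, found smooth projective varieties with disconnected stability manifold. Components which are not contractible appear in \cite{CHQY}. In \cite{No,OY} the components are told apart by explicit symmetries, so one could still hope for a complete and computable list of invariants. We prove that there is no such list, already for quivers with relations.

Call an algebra $A$ \emph{directed} if it is the path algebra of a finite acyclic quiver modulo an ideal generated by combinations of paths of length at least two. The \emph{principal component} of $\Stab(D^b(A))$ is the one containing the stability conditions with heart $\mathrm{mod}\text{-}A$. We write $\Stab^{\mc E}$ for the component containing Macr\`{\i}'s family attached to a complete exceptional collection $\mc E$.

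\begin{theorem}\label{thm:main}
There is an algorithm which, for every $n\in\NN$, produces a directed algebra $A_n$ and two complete exceptional collections $\mc E_n$, $\mc F_n$ in $D^b(A_n)$, all defined over $\QQ$, with the following properties.
\begin{enumerate}
\item[(i)] Corresponding members of $\mc E_n$ and $\mc F_n$ have the same class in the Grothendieck group.
\item[(ii)] $\Stab^{\mc E_n}$ is the principal component.
\item[(iii)] The set of $n$ for which $\Stab^{\mc F_n}$ is the principal component is not recursive.
\end{enumerate}
\end{theorem}

Thus no algorithm decides whether two stability conditions lie in the same component, even if both come from exceptional collections and they have the same central charge. The algebra depends on $n$. We obtain no such statement for derived categories of varieties, and in particular the theorem says nothing about $\Stab(\PP^N)$.

The proof encodes a word $w$ in a finitely presented group $G$. The collections $\mc E_n$ and $\mc F_n$ differ by the square of a spherical twist in a subcategory, namely the twist by the constant sheaf on a homology sphere. If $w=1$ in $G$, a sequence of mutations produces an exceptional object which behaves like a disc bounding $w$. This disc makes the homology sphere contractible inside a larger space, and then the twist is itself a product of mutations. If instead $w$ survives in a suitable finite quotient of $G$, that quotient defines a covering of the category which separates the two components.

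The last step extends the argument of \cite{No,OY} from automorphisms to nonabelian coverings. It uses the circle of ideas of \cite{MMS,DHL}. The word problem enters through Mihailova's fibre product \cite{Mi}, which Liberman and Teicher \cite{LT} used to show that Hurwitz equivalence in braid groups is undecidable.

\medskip

The paper is organized in this way. Section \ref{sec:stab} shows how a finite covering separates components. Section \ref{sec:tools} collects the constructions with exceptional objects that we need. The examples are built in Section \ref{sec:examples}, where Theorem \ref{thm:main} is proved. The appendix supplies the required form of the unsolvability of the word problem.

\section{Stability conditions and finite coverings}\label{sec:stab}

By a \emph{category} we mean an idempotent complete pretriangulated dg category over a field $k$, up to Morita equivalence. Functors are exact, and group actions and equivariant functors are homotopy coherent. In particular, to give an action of the free group $\Fr_r=\langle x_1,\dots,x_r\rangle$ it suffices to give one automorphism for each generator. All constructions are made over $k=\QQ$, and scalars are extended to $\CC$ whenever stability conditions are mentioned. We write $\Hb$ for the complex of morphisms and $\fib$ for the cone shifted by $[-1]$.

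We use the notation $\sigma=(Z,\mc P)$ of \cite{Br1} for locally finite stability conditions. Recall that, given $\sigma$ and $\varepsilon>0$, for all $\sigma'$ near $\sigma$ the extremal phases $\phi^\pm(E)$ of every nonzero object $E$ change by less than $\varepsilon$.

An exceptional collection $(E_1,\dots,E_l)$ satisfies $\Hb(E_i,E_j)=0$ for $i>j$. We always require the remaining morphism complexes to have finite-dimensional cohomology. The collection is \emph{complete} if it generates the category. We write $\mc E\sim\mc F$, and call the collections \emph{equivalent}, if they are related by mutations and shifts of individual objects.

Let $\mc E$ be complete. After suitable shifts we have $\Hom^{\le0}(E_i,E_j)=0$ for $i\ne j$. The $E_i$ are then the simple objects of a heart of finite length. The stability conditions with these hearts, for all admissible shifts, lie in a single component \cite[Lemmas 3.14, 3.16, 3.18]{Ma}. This is the component $\Stab^{\mc E}$. The next lemma is proved in \cite[Corollary 3.19]{Ma} under a regularity assumption.

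\begin{lemma}\label{lem:mut}
If $\mc E\sim\mc F$, then $\Stab^{\mc E}=\Stab^{\mc F}$.
\end{lemma}

\begin{proof}
Consider a heart of finite length with finitely many simple objects, and a simple object $S$ with $\Hom^1(S,S)=0$. Tilting at $S$ gives a heart of finite length. Its simple objects are $S[1]$ and $\fib(X\to\Hom^1(X,S)^*\otimes S[1])$, where $X$ runs over the other simple objects \cite[Proposition 5.4]{KQ}. The stability conditions with these two hearts lie in one component \cite[Lemma 5.5]{Br2}.

Let $(E,F)$ be an adjacent pair in $\mc E$. Choose admissible shifts so that $\Hb(E,F)$ lies in degrees $[1,m]$ for some $m$, while $\Hb(X,F)$ lies in degrees $>m$ for all members $X\neq E,F$. Tilt successively at $F,F[1],\dots,F[m-1]$. Each tilt removes the lowest degree from the morphisms from the modified $E$ to $F$, and does not affect the other members. At the end the simple objects are shifts of the members of the mutated collection.
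\end{proof}

\begin{definition}
Let $\Pi$ be a group. A \emph{$\Pi$-covering} of $\cat T$ is a category $\tcat T$ with a $\Pi$-action, together with an equivalence between $\cat T$ and the homotopy quotient $\tcat T_\Pi$. We denote the projection by $\pi:\tcat T\to\cat T$. An object \emph{lifts} if it is isomorphic to some $\pi X$. A functor between categories with $\Pi$-coverings \emph{lifts} if it is induced by an equivariant functor.
\end{definition}

The quotient $\tcat T_\Pi$ is generated by the image of $\pi$, and
\[
\Hb(\pi X,\pi Y)=\bigoplus_{g\in\Pi}\Hb(gX,Y).
\]
The basic examples are graded modules over a $\Pi$-graded algebra, and sheaves on a covering space. Coverings and their equivariant functors can be pushed forward along a homomorphism $\Pi\to\Pi'$, by replacing $\tcat T$ with $(\bigoplus_{\Pi'}\tcat T)_\Pi$. This does not change the functors induced on the quotients.

Now let $\Pi$ be finite of order $N$. Then $\cat T$ is also the category of equivariant objects of $\tcat T$. The forgetful functor $\pi^*$ is left and right adjoint to $\pi$, and $\pi^*\pi=\bigoplus_g g$. Hence the endofunctor $\Phi=\pi\pi^*$ is self-adjoint, and
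\[
\Phi^2\cong\Phi^{\oplus N},\qquad \Phi E\cong E^{\oplus N}\ \text{ if $E$ lifts.}
\]
Moreover, $\Phi$ commutes with every functor that lifts. The following statement is close to the results of \cite{MMS,DHL} on equivariant stability conditions; we give a direct proof.

\begin{proposition}\label{pro:cover}
Let $\cat T$ have a covering with finite group of order $N$. Let $\mc E$ and $\mc F$ be complete exceptional collections, and assume that the members of $\mc E$ lift. If $\Stab^{\mc E}=\Stab^{\mc F}$, then $\Phi F\cong F^{\oplus N}$ for every $F\in\mc F$.
\end{proposition}

\begin{proof}
Since $\mc E$ gives a basis of the Grothendieck group, $\Phi$ acts on that group as multiplication by $N$. Let $U$ be the set of $(Z,\mc P)$ such that $\Phi\mc P(\phi)\subseteq\mc P(\phi)$ for all $\phi$. It is closed, by continuity of $\phi^\pm$. It meets $\Stab^{\mc E}$: take a heart generated by shifts of $\mc E$ and give all its objects the same phase.

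We show that $U$ is open. Let $\sigma'=(Z',\mc P')$ be at distance less than $1/10$ from a point of $U$. From now on phases refer to $\sigma'$. The functor $\Phi$ enlarges the range of phases of any object by less than $1/5$ at each end. Since $Z'\circ\Phi=NZ'$, it follows that
\begin{equation}\label{eq:ss}
X\in\mc P'(\psi),\quad\phi^+(\Phi X)\le\psi\quad\Longrightarrow\quad\Phi X\in\mc P'(\psi).
\end{equation}
Suppose that $E\in\mc P'(\phi)$ and $\Phi E\notin\mc P'(\phi)$. By \eqref{eq:ss}, the first Harder--Narasimhan factor $A$ of $\Phi E$ has phase $\psi>\phi$. Let $B$ be the cone of $A\to\Phi E$. Applying $\Phi$ gives a triangle
\[
\Phi B[-1]\to\Phi A\to(\Phi E)^{\oplus N}.
\]
The phases of the first term are smaller than $\phi+2/5-1$, and those of the last term are at most $\psi$. So $\Phi A\in\mc P'(\psi)$, again by \eqref{eq:ss}. But then $\Hom(A,\Phi E)=\Hom(\Phi A,E)=0$, which is absurd.

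Therefore $U$ contains $\Stab^{\mc F}$, and $\Phi$ preserves a heart whose simple objects are shifts of the members of $\mc F$. If $F$ is one of these simple objects, then $\Phi F$ has class $N[F]$, so all its composition factors are $F$. As $\Hom^1(F,F)=0$, the claim follows.
\end{proof}

\section{Quivers, sheaves and exceptional objects}\label{sec:tools}

\subsection{Gluing and mutations}

Given a functor $\Psi:\cat Y\to\cat X$, the \emph{gluing} $\langle\cat X,\cat Y\rangle_\Psi$ is the category generated by full subcategories $\cat X$ and $\cat Y$ with
\[
\Hb(X,Y)=\Hb(X,\Psi Y),\qquad\Hb(Y,X)=0;
\]
see \cite{Or}. Complete exceptional collections of $\cat X$ and $\cat Y$ concatenate to one of the gluing. If $\Psi$ lifts to given $\Pi$-coverings, then gluing along the lift gives a $\Pi$-covering of $\langle\cat X,\cat Y\rangle_\Psi$.

As a special case, for $K\in\cat Y$ we can form a category $\langle V,\cat Y\rangle$ in which $V$ is exceptional and $\Hb(V,-)=\Hb(K,-)$ on $\cat Y$. We say that $V$ is \emph{attached along} $K$. A covering of $\cat Y$ for which $K$ lifts extends to a covering for which $V$ lifts.

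We shall use two standard consequences of the definition of mutations \cite{Bo}. First, a segment of a collection can be mutated through an adjacent segment. In particular, any segment can be moved unchanged to either end, if we allow the other members to change. Secondly, let $\mc E\boxtimes\mc L$ be the lexicographically ordered collection in a tensor product of categories. Its equivalence class depends only on those of $\mc E$ and $\mc L$. For the first factor this holds because mutating $E\boxtimes L$ through $F\boxtimes\mc L$ amounts to mutating $E$ through $F$.

Recall from \cite{ST} that $K\in\cat Y$ is \emph{$d$-spherical} if $\Hb(K,K)=k\oplus k[-d]$ and the composition $\Hom^i(K,F)\otimes\Hom^{d-i}(F,K)\to\Hom^d(K,K)$ is a perfect pairing for all $F$ and $i$. We take $d>0$. The functor
\[
T(F)=\fib\big(F\to\Hb(F,K)^*\otimes K\big)
\]
is then an autoequivalence, the inverse spherical twist. The next lemma is a case of the periodicity of mutations found in \cite{HLS}.

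\begin{lemma}\label{lem:twist}
Let $V$ be attached along a spherical object $K\in\cat Y$, and let $\mc E$ be a complete exceptional collection of $\cat Y$. Then $(V,\mc E)\sim(V,T\mc E)$.
\end{lemma}

\begin{proof}
Put $V'=\fib(V\to K)$, and for $F\in\cat Y$ put $F'=\fib(F\to\Hb(F,V')^*\otimes V')$. Mutating twice, we get $(V,\mc E)\sim(\mc E,V')\sim(V',\mc E')$. We have
\[
\Hb(F,V')=\Hb(F,K)[-1],\qquad\Hb(V,V')=\Hom^d(K,K)[-d-1].
\]
The composition $\Hb(V,F)\otimes\Hb(F,V')\to\Hb(V,V')$ is the perfect pairing above. Hence $\Hb(V,F')=0$, and so $(V',\mc E')\sim(\mc E',V)$. Finally, mutating $\mc E'$ through $V$ applies to it the right adjoint of the inclusion of $\cat Y$. This functor sends $V'$ to $K[-1]$, and therefore $F'$ to $T(F)$.
\end{proof}

\subsection{A free group acting on a quiver with relations}

The autoequivalences in the next proposition are algebraic versions of the maps which push one boundary circle of a planar surface around the others (compare \cite{HKK}).

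\begin{proposition}\label{pro:push}
For each $r$ there are a category $\cat C_r$, an $\Fr_r$-covering $\tcat C_r$, and a complete exceptional collection $\mc C_r$ of $\cat C_r$ whose members lift and whose lifts generate $\tcat C_r$. There are also objects $b_-,b_+,p,s$ of $\tcat C_r$ and equivariant autoequivalences $\theta_1,\dots,\theta_r$ of $\tcat C_r$, such that the following hold.
\begin{enumerate}
\item[(a)] $\pi p$ belongs to $\mc C_r$, and $\Hb(\pi s,\pi b_+)=0$.
\item[(b)] Each of $\Hb(gb_-,p)$, $\Hb(gp,b_+)$, $\Hb(gs[-1],p)$ and $\Hb(gp,s)$ is $k$ for $g=1$ and zero for $g\neq1$.
\item[(c)] $\theta_jb_\pm\cong b_\pm$ and $\theta_js\cong x_j^{-1}s$.
\item[(d)] The autoequivalence of $\cat C_r$ induced by $\theta_j$ sends $\mc C_r$ to an equivalent collection.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $k$-linear category whose objects are, in this order,
\[
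b_-,\ p_1,\ q_1,\ \dots,\ p_l,\ q_l,\ b_+.
\]
From each object to each later one there is a basis morphism $\alpha$, and $\alpha\alpha=\alpha$. There is one further basis morphism $\beta_i:p_i\to q_i$ for each $i$, with $\alpha\beta_i=0$ and $\beta_i\alpha=0$. This is a directed algebra, and the listed objects form a complete exceptional collection of its derived category.

A tuple $\mathbf g=(g_1,\dots,g_l)$ in $\Fr_r$ defines a covering $\tcat C(\mathbf g)$. It is generated by objects $hX$, with $h\in\Fr_r$ and $X$ in the list, and its basis morphisms are $\alpha:hX\to hX'$ and $\beta_i:hp_i\to hg_iq_i$. Put $s_i=\cone(\alpha:p_i\to q_i)$.

Fix $i<l$. For $X\in\{p_{i+1},q_{i+1}\}$ define a complex in degrees $0,1,2$ by
\[
\widehat X=\big[\,p_i\xrightarrow{\beta_i}g_iq_i\xrightarrow{\alpha}g_iX\,\big].
\]
It receives no morphisms of any degree from translates of $p_i$ and $q_i$. So it lifts a shift of the left mutation of $X$ through $(p_i,q_i)$. The other morphisms in the mutated collection can be read off from the complex, and all have degree zero.
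\begin{itemize}
\item If $W$ precedes $p_i$, the morphisms from translates of $W$ to $\widehat X$ are spanned by the chain map with component $\alpha:W\to p_i$.
\item If $W$ is $p_i$, $q_i$ or follows $q_{i+1}$, the morphisms from $\widehat X$ to translates of $W$ are spanned by the projection $\widehat X\to p_i$, followed by $\alpha$ when $W\ne p_i$. The projection followed by $\beta_i$ is homotopic to zero.
\item The morphisms from $\widehat p_{i+1}$ to translates of $\widehat q_{i+1}$ are spanned by $(1,1,\alpha):\widehat p_{i+1}\to\widehat q_{i+1}$ and $(0,0,\beta_{i+1}):\widehat p_{i+1}\to g_ig_{i+1}g_i^{-1}\,\widehat q_{i+1}$.
\end{itemize}
These morphisms compose by the same rules as the $\alpha$'s and $\beta$'s. By tilting we obtain an equivariant equivalence
\[
\tcat C(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots)\longrightarrow\tcat C(\dots,g_i,g_{i+1},\dots).
\]
It fixes $b_\pm$, sends $s_i$ to $g_is_{i+1}[-2]$, and sends $s_{i+1}$ to $s_i$. On the quotients it preserves the equivalence class of the listed collection.

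Now set $y_0=1$ and $y_j=x_j^{-1}$ for $1\le j\le r$. For $0\le j\le r+1$, let $\tcat C^{(j)}$ be the covering defined by $(y_0,\dots,y_{j-1},1,y_j,\dots,y_r)$, and let $s\in\tcat C^{(j)}$ be the cone belonging to the inserted entry $1$. Taking $(g_i,g_{i+1})=(y_j,1)$ and $(1,y_j)$ above, we get equivalences
\[
U_j:\tcat C^{(j)}\to\tcat C^{(j+1)},\quad s\mapsto y_js[-2],
\qquad
V_j:\tcat C^{(j+1)}\to\tcat C^{(j)},\quad s\mapsto s.
\]
The autoequivalence $t_j=V_0\cdots V_jU_jV_{j-1}^{-1}\cdots V_0^{-1}$ of $\tcat C^{(0)}$ sends $s$ to $y_js[-2]$. We put $\tcat C_r=\tcat C^{(0)}$, $p=p_1$ and $\theta_j=t_jt_0^{-1}$. Then (c) and (d) hold. Properties (a) and (b) follow from $s=\cone(\alpha:p_1\to q_1)$ and $g_1=1$.
\end{proof}

We fix isomorphisms in (c), and extend $x_j\mapsto\theta_j$ to an action $u\mapsto\theta_u$ of $\Fr_r$. By equivariance,
\begin{equation}\label{eq:theta}
\theta_ub_\pm\cong b_\pm,\qquad\theta_us\cong u^{-1}s.
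\end{equation}
Passing to the quotient, $\Fr_r$ acts on $\cat C_r$ as a category with three marked objects $\pi b_-,\pi b_+,\pi s$.

\subsection{Cellular sheaves}

Let $X$ be a finite polytopal complex. For a locally closed union of cells $S\subseteq X$, let $k_S$ be the constant sheaf on $S$ extended by zero. We denote by $\Sh(X)$ the subcategory of the derived category of sheaves generated by the $k_e$, where $e$ runs over the open cells.

Each $k_e$ is exceptional, and $\Hb(k_e,k_f)=0$ unless $e$ is a face of $f$. So the $k_e$ form a complete exceptional collection $\mc E_X$, in any order refining the face relation. All such orders give equivalent collections. By the K\"unneth formula $\Sh(X\times X')=\Sh(X)\otimes\Sh(X')$, and $\mc E_{X\times X'}\sim\mc E_X\boxtimes\mc E_{X'}$.

A principal covering $\widetilde X\to X$ with finite group gives a covering $\Sh(\widetilde X)$ of $\Sh(X)$, for which all the $k_e$ lift. Here $\Phi$ is the tensor product with the local system obtained as the direct image of $k_{\widetilde X}$.

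\begin{lemma}\label{lem:collapse}
If $X$ is collapsible, then $\mc E_X$ is equivalent to a collection whose last member is $k_X$.
\end{lemma}

\begin{proof}
We use induction on the number of cells, the case of a point being clear. Let $X'$ be obtained from $X$ by the first collapse, which removes a free face $e$ and the unique cell $f$ having $e$ as a proper face. Then
\[
\mc E_X\sim(\mc E_{X'},k_e,k_f)\sim(\dots,k_{X'},k_{e\cup f},k_e).
\]
Since $e\cup f$ is a closed half-space, $\Hb(k_X,k_{e\cup f})=H^\bullet_c(e\cup f)=0$. Hence $\Hb(k_{X'},k_{e\cup f})$ is spanned by the class of the extension $k_{e\cup f}\to k_X\to k_{X'}$. Mutating this pair produces $k_X$, which can then be moved to the end.
\end{proof}

\begin{lemma}\label{lem:gadget}
There are finite simplicial complexes $M\subset Y\subset Y^+$, an integer $q\geq0$, and a homomorphism $\mu$ from $\pi_1(Y)$ to the alternating group $\mathfrak A_5$, such that:
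\begin{enumerate}
\item[(a)] $M$ is a closed oriented $4$-manifold with the homology of a sphere;
\item[(b)] $Y^+$ is obtained from $Y$ by adding one $2$-simplex $\Delta$, and $Y^+\times[0,1]^q$ is collapsible;
\item[(c)] $\mu$ is nontrivial on $\pi_1(M)$, and sends the loop $\partial\Delta$ to an element of order two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic, and its fundamental group is the perfect group $J=SL_2(\mathbb F_5)$. Let $W$ be the product of $P$ with a $2$-disc, and put $M=\partial W$. Then (a) holds, and $\pi_1(M)\to\pi_1(W)=J$ is surjective.

Choose $g\in J$ of order four. It normally generates $J$, and its image in $J/\{\pm1\}=\mathfrak A_5$ has order two. Triangulate $W\times S^1$ with $M=M\times\{\mathrm{pt}\}$ as a subcomplex. Form $Y$ by attaching one end of a cylinder along a loop representing $(g,1)\in J\times\ZZ$, and triangulate the other end as the boundary of a triangle $\Delta$. The projection $\mu:J\times\ZZ\to\mathfrak A_5$ satisfies (c).

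The complex $Y$ has the homology of the circle $\partial\Delta$, so $Y^+=Y\cup\Delta$ is acyclic. Its fundamental group is a quotient of $J$ in which $g$ is central. This quotient is cyclic and perfect, hence trivial. Thus $Y^+$ is contractible. By a theorem of Adiprasito and Benedetti \cite{AB}, the product of a finite contractible complex with a cube of suitable dimension is collapsible as a polytopal complex. This gives (b).
\end{proof}

By Poincar\'e duality, $k_M$ is a $4$-spherical object of $\Sh(M)$. From now on $T$ denotes the corresponding inverse twist. It acts on the Grothendieck group as a reflection, so $T^2$ acts trivially there. For a $4$-cell $e$ we have
\[
T(k_e)=k_{M\setminus e}[-1],\qquad T(k_{M\setminus e})=\fib(k_{M\setminus e}\to k_M[4]).
\]
In particular,
\begin{equation}\label{eq:coh}
k_M\ \text{ is a cohomology sheaf of }\ T^2(k_e).
\end{equation}

\subsection{Directed algebras}

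A category with a complete exceptional collection is obtained by gluing one object at a time along a perfect module. So it has a \emph{finite model}: a directed dg category on the members of the collection, whose morphism complexes are finite-dimensional. Functors between such categories are given by finite-dimensional dg bimodules. Directedness makes the reduced bar resolutions finite. Therefore compositions, cones, adjoints, tensor products and gluings can all be computed by linear algebra over $\QQ$.

\begin{proposition}\label{pro:algebra}
From a finite model of $(\cat T,\mc E)$ one can compute a directed algebra $A$, a fully faithful functor $\iota:\cat T\to D^b(A)$ and an exceptional collection $\mc G$, such that $(\mc G,\iota\mc E)$ is equivalent to the collection $\mc P_A$ of indecomposable projective modules.

Moreover, suppose that $\cat T$ has a covering with finite group $\Pi$ for which the members of $\mc E$ lift. Then $D^b(A)$ has a $\Pi$-covering for which $\iota$ and the members of $\mc P_A$ lift.
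\end{proposition}

\begin{proof}
We use induction on the length of the collection, taking $A=k$ for length one. Let $A,\iota,\mc G$ be given for $(\cat T,\mc E)$. Consider $\cat T'=\langle\cat T,E\rangle$, where $E$ is exceptional and $\Hb(-,E)=\Hb(-,X)$ on $\cat T$ for some $X\in\cat T$.

Let $N$ be a minimal complex of projective modules representing $\iota X$, lying in degrees $[a,b]$. Let $R$ be the directed algebra whose modules are the complexes of vector spaces in degrees $[a,b]$. Its quiver is linear, and all paths of length two vanish. We view $N$ as a module over $R\otimes A$. Let $A'$ be the one-point extension by this module. It is a directed algebra with one new indecomposable projective module $P$, and
\[
D^b(A')=\langle D^b(R\otimes A),P\rangle,\qquad\Hb(-,P)=\Hb(-,N)\ \text{ on }D^b(R\otimes A).
\]

The simple $R$-module placed in degree $a$ has a shift $S$ such that $\Hb(S,-)$ sends each $R$-module to the complex that it represents. This is seen from its minimal projective resolution. Consequently
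\[
\Hb(S\boxtimes\iota U,P)=\Hb(\iota U,\iota X)=\Hb(U,E)\qquad\text{for }U\in\cat T.
\]
So $U\mapsto S\boxtimes\iota U$ and $E\mapsto P$ define a fully faithful functor $\iota':\cat T'\to D^b(A')$. The simple $R$-modules form a collection dual to $\mc P_R$, hence equivalent to it. Moving $S$ to the end, we find
\[
\mc P_{A'}=(\mc P_R\boxtimes\mc P_A,P)\sim(\dots,S\boxtimes\mc G,S\boxtimes\iota\mc E,P).
\]
This proves the first assertion, as every step is effective.

For the second assertion, we show along the same induction that $A$ has a $\Pi$-grading, with the idempotents in the neutral degree, such that $\iota$ lifts to a fully faithful functor $\tilde\iota$ into the derived category of graded modules. Given a covering of $\cat T'$ as in the statement, let $\tcat T$ be generated by the lifts of the members of $\mc E$. The translates of a lift $\widetilde E$ of $E$ are mutually orthogonal exceptional objects. The covering of $\cat T'$ is obtained by gluing them to $\tcat T$ along the translates of a lift $\widetilde X$ of $X$.

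A minimal complex of graded projective modules representing $\tilde\iota\widetilde X$ stays minimal when the grading is forgotten. Its identification with $N$ in $D^b(A)$ is therefore an isomorphism of complexes. This makes $N$ a graded module, with $R$ in the neutral degree, and so it makes $A'$ a graded algebra. The construction of $\iota'$ can now be repeated with graded modules.
\end{proof}

\section{The examples}\label{sec:examples}

Fix a finitely presented group $G=\langle x_1,\dots,x_r\mid z_1,\dots,z_t\rangle$. To each word $w\in\Fr_r$ we attach a category $\cat T_w$ with two complete exceptional collections. Only one gluing functor in the construction depends on $w$.

\subsection{The category $\cat T_w$}

\emph{The fibre.} In $\cat C_r$ we omit $\pi$ from the notation. Let $\cat D=\langle\cat C_r,\cat C_r\rangle_\Xi$, where
\[
\Xi(X)=\big(\Hb(b_-,X)\otimes b_+\big)\oplus\big(\Hb(s[-1],X)\otimes s\big).
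\]
This gluing only uses the marked objects of the two copies of $\cat C_r$. Hence $\Fr_r\times\Fr_r$ acts on $\cat D$, one factor on each copy. We give $\cat D$ the collection $\mc D=(\mc C_r,\mc C_r)$.

Write $p$ and $p'$ for the object $p$ in the first and in the second copy. By Proposition \ref{pro:push}(b) we have $\Xi(p')=b_+\oplus s$. So $\Hb(p,p')$ has a basis $a_0,a_1$ in degree zero, corresponding to the two summands. We obtain a fully faithful functor $\kappa:\cat K\to\cat D$ from the derived category of the Kronecker quiver $p\rightrightarrows p'$. Put
\[
c=\fib(a_0-a_1:p\to p')\in\cat K.
\]

\emph{The family.} Let $m=r+t$. Map the generators of $\Fr_m$ to the elements $(x_j,x_j)$ and $(z_i,1)$ of $\Fr_r\times\Fr_r$. As observed by Mihailova \cite{Mi}, the image contains $(w,1)$ whenever $w=1$ in $G$, since it contains $(uz_iu^{-1},1)$ for all $u$. Through this homomorphism $\Fr_m$ acts on $\cat D$. It also acts on $\tcat C_m$ by translations. Define
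\[
\cat B=(\tcat C_m\otimes\cat D)_{\Fr_m}.
\]
We write $X\boxtimes d$ also for the image of this object in $\cat B$, so that
\begin{equation}\label{eq:homB}
\Hb(X\boxtimes d,X'\boxtimes d')=\bigoplus_{g\in\Fr_m}\Hb(gX,X')\otimes\Hb(gd,d').
\end{equation}
If $\pi X$ is exceptional, then $X\boxtimes-$ embeds $\cat D$ in $\cat B$. Lifts of the members of $\mc C_m$ thus give a semiorthogonal decomposition of $\cat B$ into copies of $\cat D$. Taking $\mc D$ in each copy, we get a complete exceptional collection $\mc B$. We attach an object $V$ to $\cat B$ along $s[-1]\boxtimes\kappa c$.

\emph{The word.} Let $M\subset Y\subset Y^+$ and $q$ be as in Lemma \ref{lem:gadget}. Let $\gamma:[0,1]\to Y$ run once around $\partial\Delta$, starting at a vertex $y$. Define $\lambda:\cat K\to\Sh(Y)$ by $\lambda(p)=\gamma_*k_{[0,1]}$ and $\lambda(p')=k_y$, sending $a_0$ and $a_1$ to the evaluations at $0$ and $1$. Then $\lambda(c)=k_{\partial\Delta}$. Denote the right adjoint of $\lambda$ by $\lambda^!$, and set
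\[
\Psi_w:\Sh(Y)\to\cat B,\quad F\mapsto b_+\boxtimes(w,1)\kappa\lambda^!F,
\qquad
\cat S_w=\big\langle\langle V,\cat B\rangle,\Sh(Y)\big\rangle_{\Psi_w}.
\]
The category $\cat S_w$ has the complete exceptional collection $\mc S=(V,\mc B,\mc E_Y)$.

\emph{The homology sphere.} Let $L=[0,1]^q$, let $o$ be a vertex of $L$, and let $i:M\to Y$ be the inclusion. We glue on a new copy of $\Sh(M)$ along the functor $F\mapsto i_*F\boxtimes k_o$, and obtain
\[
\cat T_w=\langle\cat S_w\otimes\Sh(L),\Sh(M)\rangle.
\]
Its two complete exceptional collections are
\[
\mc E_w=(\mc S\boxtimes\mc E_L,\ \mc E_M),\qquad\mc F_w=(\mc S\boxtimes\mc E_L,\ T^2\mc E_M).
\]
Corresponding members have the same class in the Grothendieck group.

\begin{remark}\label{rmk:effective}
A finite model of $\cat T_w$, together with both collections, can be computed from $w$. Indeed, choose once and for all finite models of the categories and functors above that do not involve $w$, and of the autoequivalences $(x_j^{\pm1},1)$ of $\cat D$. A bimodule for $\Psi_w$ is a derived tensor product of these fixed bimodules, with one factor for each letter of $w$. The remaining steps are tensor products and gluings.
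\end{remark}

\subsection{Trivial words}

\begin{proposition}\label{pro:yes}
If $w=1$ in $G$, then $\mc E_w\sim\mc F_w$.
\end{proposition}

\begin{proof}
Choose $h\in\Fr_m$ mapping to $(w,1)$, and put $p_h=\theta_h^{-1}p\in\tcat C_m$. By \eqref{eq:theta},
\[
\Hb(gs[-1],p_h)=\Hb(gh^{-1}s[-1],p),\qquad\Hb(gp_h,b_+)=\Hb(gp,b_+).
\]
Hence \eqref{eq:homB} and Proposition \ref{pro:push} give, functorially in $d,d'\in\cat D$,
\begin{equation}\label{eq:transport}
\begin{gathered}
\Hb(V,p_h\boxtimes d)=\Hb((w,1)\kappa c,d),\\
\Hb(p_h\boxtimes d,b_+\boxtimes d')=\Hb(d,d'),\qquad\Hb(V,b_+\boxtimes d')=0.
\end{gathered}
\end{equation}

By Proposition \ref{pro:push}(a) and (d), $\mc C_m$ is equivalent to a collection beginning with $\pi p_h$. A mutation of a pair $(\pi X,\pi X')$ lifts to $\tcat C_m$: for the right mutation one takes
\[
X''=\fib\Big(X\to\bigoplus_g\Hb(X,gX')^*\otimes gX'\Big),
\]
and the left mutation is dual. By \eqref{eq:homB}, the subcategory $X''\boxtimes\cat D$ is the mutation of $X\boxtimes\cat D$ through $X'\boxtimes\cat D$. These subcategories do not depend on the choice of lifts, since two lifts of an exceptional object are translates of each other. It follows that $\mc B\sim(\mc B_1,\mc B_2)$, where $\mc B_1$ is some complete exceptional collection of $p_h\boxtimes\cat D$.

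Now mutate $V$ through $\mc B_1$. By the first formula of \eqref{eq:transport}, the result is, up to shift,
\[
V'=\cone\big(V\to p_h\boxtimes(w,1)\kappa c\big).
\]
The other two formulas give, functorially in $F\in\Sh(Y)$,
\[
\Hb(V',F)=\Hb(V',\Psi_wF)=\Hb\big((w,1)\kappa c,(w,1)\kappa\lambda^!F\big)=\Hb(k_{\partial\Delta},F).
\]
So $V'$ is attached to $\Sh(Y)$ along $k_{\partial\Delta}$. The same is true, inside $\Sh(Y^+)$, of the constant sheaf on the closed triangle $\Delta$. Therefore the subcategory $\langle V',\Sh(Y)\rangle$ of $\cat S_w$ is equivalent to $\Sh(Y^+)$, by an equivalence which is the identity on $\Sh(Y)$.

Move $V'$ unchanged past $\mc B_2$, and then mutate it through $\mc E_Y$. It becomes the constant sheaf on the open triangle. Thus $\mc S\sim(\dots,\mc E_{Y^+})$. As $Y^+\times L$ is collapsible, Lemma \ref{lem:collapse} gives
\[
\mc S\boxtimes\mc E_L\sim(\dots,\mc E_{Y^+\times L})\sim(\mc R,k_{Y^+\times L})
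\]
for some collection $\mc R$.

For $F$ in the last factor $\Sh(M)$ of $\cat T_w$ we have
\[
\Hb(k_{Y^+\times L},F)=\Hb(k_{Y^+\times L},i_*F\boxtimes k_o)=\Hb(k_M,F).
\]
In other words, $k_{Y^+\times L}$ is attached to $\Sh(M)$ along the spherical object $k_M$. Applying Lemma \ref{lem:twist} twice, we conclude that
\[
\mc E_w\sim(\mc R,k_{Y^+\times L},\mc E_M)\sim(\mc R,k_{Y^+\times L},T^2\mc E_M)\sim\mc F_w.\qedhere
\]
\end{proof}

\subsection{Words surviving in a finite quotient}

\begin{proposition}\label{pro:no}
Suppose that $w$ has order two in some finite quotient of $G$. Then $\cat T_w$ has a covering, with finite group of some order $N$, such that all members of $\mc E_w$ lift and some member $F$ of $\mc F_w$ satisfies $\Phi F\not\cong F^{\oplus N}$.
\end{proposition}

\begin{proof}
Let $\Pi_0$ be the given quotient, and let $\Pi$ be the group of permutations of the set $\Pi_0\times\mathfrak A_5$. Both $\Pi_0$ and $\mathfrak A_5$ act freely on this set, and any two involutions without fixed points are conjugate in $\Pi$. So Lemma \ref{lem:gadget}(c) provides homomorphisms
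\[
\rho:G\to\Pi,\qquad\mu:\pi_1(Y,y)\to\Pi,\qquad\rho(w)=\mu(\gamma)=\omega,
\]
where $\omega^2=1$ and $\mu$ is nontrivial on $\pi_1(M)$. We lift the steps of the construction in turn.

Push the covering $\tcat C_r$ forward along $\Fr_r\to G\to\Pi$. For $\eta\in\Pi$, glue two copies of the result along the equivariant functor
\[
\Xi_\eta(X)=\bigoplus_{g\in\Pi}\big(\Hb(gb_-,X)\otimes gb_+\big)\oplus\bigoplus_{g\in\Pi}\big(\Hb(gs[-1],X)\otimes g\eta s\big).
\]
Each $\Xi_\eta$ lifts $\Xi$. So we get $\Pi$-coverings $\tcat D_\eta$ of $\cat D$, and the members of $\mc D$ lift to all of them. The isomorphisms \eqref{eq:theta} give $\theta_u\Xi_\eta\theta_v^{-1}\cong\Xi_{\rho(v)\eta\rho(u)^{-1}}$. These lift the isomorphisms defining the action on $\cat D$. Hence $(u,v)$ lifts to an equivariant equivalence
\begin{equation}\label{eq:uv}
\tcat D_\eta\longrightarrow\tcat D_{\rho(v)\eta\rho(u)^{-1}}.
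\end{equation}
In $\tcat D_\eta$ the arrows of the Kronecker quiver lift to $a_0:gp\to gp'$ and $a_1:g\eta p\to gp'$. They define a covering $\tcat K_\eta$ of $\cat K$, and a lift $\tcat K_\eta\to\tcat D_\eta$ of $\kappa$. For $\eta=1$ the two arrows are parallel, so $c$ lifts to $\tcat K_1$.

Each generator of $\Fr_m$ maps to a pair $(u,v)$ with $\rho(u)=\rho(v)$. By \eqref{eq:uv} it lifts to an equivariant autoequivalence of $\tcat D_1$. Since $\Fr_m$ is free, this gives an action of $\Fr_m\times\Pi$ on $\tcat D_1$ which induces the given action on $\cat D$. Then $(\tcat C_m\otimes\tcat D_1)_{\Fr_m}$ is a $\Pi$-covering of $\cat B$. Every functor $X\boxtimes-$ lifts, with $\tcat D_1$ as the covering of its source. In particular the members of $\mc B$ and the object $s[-1]\boxtimes\kappa c$ lift, and the covering extends to $\langle V,\cat B\rangle$.

Let $\widetilde Y\to Y$ be the principal $\Pi$-covering defined by $\mu$. It contains a lift $\tilde\gamma$ of $\gamma$ going from a point $\tilde y$ to $\omega\tilde y$. Both $g\tilde\gamma(0)$ and $g\omega\tilde\gamma(1)$ are equal to $g\tilde y$. Therefore
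\[
gp\mapsto(g\tilde\gamma)_*k_{[0,1]},\qquad gp'\mapsto k_{g\tilde y}
\]
defines a lift $\tcat K_\omega\to\Sh(\widetilde Y)$ of $\lambda$. Its right adjoint exists, because both categories have complete exceptional collections, and this adjoint lifts $\lambda^!$. By \eqref{eq:uv}, the autoequivalence $(w,1)$ lifts to $\tcat D_\omega\to\tcat D_1$. So $\Psi_w$ lifts to the composition
\[
\Sh(\widetilde Y)\to\tcat K_\omega\to\tcat D_\omega\to\tcat D_1\to(\tcat C_m\otimes\tcat D_1)_{\Fr_m}.
\]
We obtain a covering of $\cat S_w$, and hence one of $\cat S_w\otimes\Sh(L)$.

Finally, use the restriction of $\widetilde Y$ to $M$ to cover $\Sh(M)$. The last gluing functor lifts, and we get a covering of $\cat T_w$ for which all members of $\mc E_w$ lift. On $\Sh(M)$ the functor $\Phi$ is the tensor product with a local system, which is nonconstant because $\mu$ is nontrivial on $\pi_1(M)$. Let $F=T^2(k_e)$ for a $4$-cell $e$. By \eqref{eq:coh}, there is a degree in which the cohomology sheaf of $F^{\oplus N}$ is constant and that of $\Phi F$ is not.
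\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$, the words $w_n$ and the sets $X_0,X_1$ of Lemma \ref{lem:words}. By Remark \ref{rmk:effective} we can compute $(\cat T_{w_n},\mc E_{w_n},\mc F_{w_n})$ from $n$. Apply Proposition \ref{pro:algebra} to $(\cat T_{w_n},\mc E_{w_n})$. Let $A_n$, $\iota$, $\mc G$ be the output, and put
\[
\mc E_n=(\mc G,\iota\mc E_{w_n}),\qquad\mc F_n=(\mc G,\iota\mc F_{w_n}).
\]
Property (i) holds by construction. The collection $\mc E_n$ is equivalent to that of the projective modules, and hence to its dual collection, which consists of the simple modules. So (ii) follows from Lemma \ref{lem:mut}.

If $n\in X_0$, then $\mc E_n\sim\mc F_n$ by Proposition \ref{pro:yes}. Thus $\Stab^{\mc F_n}$ is the principal component.

If $n\in X_1$, then Propositions \ref{pro:no} and \ref{pro:algebra} give a finite covering of $D^b(A_n)$ for which $\iota$ and the projective modules lift. For the object $F$ of Proposition \ref{pro:no} we have $\Phi\iota F\cong\iota\Phi F\not\cong(\iota F)^{\oplus N}$, and this remains true over $\CC$. By Proposition \ref{pro:cover}, $\Stab^{\mc F_n}$ is not the principal component.

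The set in (iii) therefore contains $X_0$ and is disjoint from $X_1$. So it is not recursive.
\end{proof}

A stability condition with a heart of finite length is described by its simple objects and their central charges. For the stability conditions below these are finite rational data.

\begin{corollary}\label{cor:same}
There is no algorithm which, given a directed algebra over $\QQ$ and two stability conditions with hearts of finite length and the same central charge, decides whether they lie in the same connected component.
\end{corollary}

\begin{proof}
Shift corresponding members of $\mc E_n$ and $\mc F_n$ by the same integers, so that each collection becomes the set of simple objects of a heart. Give all these objects the central charge $\sqrt{-1}$. By (i), the two stability conditions have the same central charge. Now apply (ii) and (iii).
\end{proof}

\begin{remark}
The length of $\mc E_w$ does not depend on $w$. If we allow finite-dimensional dg algebras, we may omit Proposition \ref{pro:algebra}, and then Corollary \ref{cor:same} holds for stability manifolds of one fixed dimension.
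\end{remark}

\appendix

\section{Words in a finitely presented group}

Statements of the following kind go back to Gurevich \cite{Gu} for semigroups and to Slobodskoi \cite{Sl} for groups; see also \cite[Section 2]{BW}. We include a proof of the exact form used above. Two disjoint subsets of $\NN$ are \emph{recursively inseparable} if no recursive set contains the first and is disjoint from the second.

\begin{lemma}\label{lem:words}
There are a finitely presented group $G$, a computable sequence of words $w_n$ in its generators, and recursively inseparable sets $X_0,X_1\subset\NN$ with the following property. If $n\in X_0$, then $w_n=1$ in $G$. If $n\in X_1$, then $w_n$ has order two in some finite quotient of $G$.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of $n$ such that the $n$-th partial recursive function takes the value $i$ at $n$. By the diagonal argument, $X_0$ and $X_1$ are recursively inseparable. Choose a deterministic Turing machine with two halting states $q_0,q_1$, which on input $n\in X_i$ halts in the state $q_i$.

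Write configurations as words $\#vqv'\#$, where $v,v'$ are words in the tape symbols and $q$ is a state. Following Post, describe the machine by finitely many rewriting rules. A move to the right gives a rule $qa\to bq'$. A move to the left gives the rules $cqa\to q'cb$, for all tape symbols $c$, and $\#qa\to\#q'\square b$, where $\square$ is the blank. We add the rule $q\#\to q\square\#$ for each non-halting state $q$. These rules, used in either direction, turn configurations into configurations. At most one rule applies to each configuration, and no rule shortens a word.

Let $\Lambda$ be the quotient of the free associative $\mathbb F_2$-algebra on this alphabet by the rules, read as equalities, and by the relation $q_0=0$. It is a finitely presented ring. Let $u_n$ be the initial configuration with input $n$. If $n\in X_0$, then $u_n=0$ in $\Lambda$.

Suppose that $n\in X_1$. Let $C$ be the set of words obtained from $u_n$ by using the rules in both directions. By determinism, all these words rewrite to the same halting configuration. So $C$ is finite, and none of its members contains $q_0$. Let $\overline\Lambda$ be the quotient of $\Lambda$ by all words which do not occur as a subword of a member of $C$. This is a finite ring. The linear form equal to $1$ on $C$ and to $0$ on all other words descends to $\overline\Lambda$. Hence $u_n\ne0$ in $\overline\Lambda$.

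Let $G$ be the Steinberg group $\mathrm{St}_5(\Lambda)$. It is generated by symbols $e_{ij}(a)$, for $1\le i\ne j\le5$ and $a\in\Lambda$. These are additive in $a$, and satisfy $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ for $i\ne l$, and $[e_{ij}(a),e_{i'j'}(b)]=1$ for $j\ne i'$, $i\ne j'$. Krsti\'c and McCool \cite{KM} proved that $\mathrm{St}_d$ of a finitely presented ring is a finitely presented group for $d\ge4$.

Choose a finite presentation of $G$ whose generators include the $e_{ij}(a)$ for all letters $a$. The commutator relation lets us compute a word $w_n$ representing $e_{12}(u_n)$. For $n\in X_0$ this element is trivial. For $n\in X_1$ its image in the finite group $GL_5(\overline\Lambda)$ is an elementary matrix of order two.
\end{proof}

\end{document}
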